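\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbb G}
\newcommand{\X}{\mathbb X}
\newcommand{\Cc}{\mathscr C}
\newcommand{\ddc}{dd^c}
\newcommand{\Tube}{\mathrm{Tube}}
\newcommand{\upm}{{\overline{\mathrm m}}}
\newcommand{\lowm}{{\underline{\mathrm m}}}

\title[A short proof of the Tangent Theorem]{Positive plurisubharmonic
currents: a short proof of the Tangent Theorem}
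\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
V.-A. Nguy\^en proved that a positive plurisubharmonic current, under suitable
approximation hypotheses, has generalized Lelong numbers and tangent currents
along a K\"ahler submanifold. We give a short proof. The mass of the current
dilated by a factor $\lambda$ always grows at most like a power of
$\log|\lambda|$. Hence the errors caused by a non-holomorphic admissible map
are summable over dyadic scales, and one identity between smooth forms gives
the required monotonicity. The approximation hypotheses are replaced by
boundedness near the boundary of the base, and all tangent currents turn out
to be conic.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}
Let $X$ be a complex manifold of dimension $k$, and normalize
$\ddc=\frac i\pi\partial\bar\partial$. A $(p,p)$-current $T$ is
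\emph{plurisubharmonic} if $\ddc T\ge0$, and \emph{pluriharmonic} if
$\ddc T=0$. Skoda \cite{Skoda} showed that a positive plurisubharmonic current
has a Lelong number at each point. We are concerned with the analogue of this
fact along a complex submanifold $V$ of dimension $l$, with $1\le l<k$. Put
\[
n:=k-l,\qquad q:=k-p,\qquad \lowm:=\max(0,l-p),\qquad \upm:=\min(l,q).
\]
Let $\pi:\E\to V$ be the normal bundle, with zero section $V$, and let
$A_\lambda$ be multiplication by $\lambda\in\C^*$ in the fibers. A current
invariant under all $A_\lambda$ is called \emph{$V$-conic}. Functions and forms
on $V$ are identified with their pull-backs to $\E$.

One transports $T$ to $\E$ by an \emph{admissible map} $\tau$
(Definition~\ref{D:adm}), which in general cannot be chosen holomorphic, and
sets
\[
T_\lambda:=(A_\lambda)_*\tau_*T .
\]
The \emph{tangent currents} to $T$ along an open set $B\Subset V$ are the
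cluster values of $T_\lambda$ on $\pi^{-1}(B)$ as $\lambda\to\infty$.

\subsection{The theories of Dinh--Sibony, Alessandrini--Bassanelli and Nguy\^en}
Tangent currents along $V$ were introduced by Dinh and Sibony \cite{DS}, for
closed $T$ and K\"ahler $X$. Vu \cite{Vu} relaxed the hypothesis on $X$. For
plurisubharmonic $T$ and a linear subspace $V\subset\C^k$, Alessandrini and
Bassanelli \cite{AB} defined one Lelong number along $V$. Following Siu
\cite{Siu}, they expressed it by masses on exceptional Grassmannians.

Nguy\^en \cite{N} brought these theories together. Fix a K\"ahler form $\omega$
on $V$ and a Hermitian metric $h=\|\cdot\|$ on $\E$, and write
\[
\varphi(y):=\|y\|^2,\qquad t:=\log\varphi,\qquad \alpha:=\ddc t,\qquad
\beta:=\ddc\varphi,
\]
and $\Tube(B,r):=\pi^{-1}(B)\cap\{\|y\|<r\}$. His average and logarithmic means
are
\begin{align}
\nu_j(T,B,r,\tau)&:=\frac1{r^{2(q-j)}}\int_{\Tube(B,r)}
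 \tau_*T\wedge\omega^j\wedge\beta^{q-j},\label{e:nu}\\
\kappa_j(T,B,r,\tau)&:=\lim_{\epsilon\to0+}\int_{\Tube(B,r)}
 \tau_*T\wedge\omega^j\wedge\big(\ddc\log(\varphi+\epsilon^2)\big)^{q-j}.
 \label{e:kappa}
\end{align}
His Tangent Theorem~I \cite[Theorem 1.8]{N} describes their limits and the
tangent currents. The later works \cite{N2,DNN,CNS} invoke this theorem or
adapt its method, and we know of no other proof.

\subsection{Main purpose of the article}
Our aim is to simplify the proof of that theorem. The proof in \cite{N} uses
Lelong--Jensen formulas on tubes with boundary terms, pointwise estimates for
the action of $\tau$ on $\omega,\alpha,\beta$, a calculus of boundary operators
for $\ddc\tau_*T-\tau_*\ddc T$, and a double induction on mass indicators.
We replace these tools by two steps.
\begin{itemize}
\item A local argument gives $\|T_\lambda\|=O(\log^q|\lambda|)$. After
dilation, $\tau$ differs from a holomorphic map by $O(|\lambda|^{-1/2})$. So
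$T_\lambda$ is positive and plurisubharmonic up to an error
$O(|\lambda|^{-1/3})$. This is known before any global estimate.
\item One identity between smooth forms, \eqref{e:LJ}, gives a quantity which
controls the mass of $T_{2^N}$ and decreases in $N$ up to summable errors.
\end{itemize}
The Lelong numbers are then computed on the tangent currents, where dilation
invariance makes the computation easy.

Several ingredients are borrowed. The logarithmic bound uses the gluing trick
behind the Chern--Levine--Nirenberg inequalities (see \cite[Chapter III]{D}).
Comparing two admissible maps, when the mass is already bounded, goes back to
\cite{DS,KV}. Truncated potentials of $V$ are used to bound masses of closed
currents in \cite{DS,Vu}. Our proof of conicity extends the arguments of
\cite{BDM} and \cite[Section 16]{N}; see also \cite{GD} for the case of a
point. Independence of $h$ is proved by Demailly's comparison method
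\cite[Chapter III]{D}, and the first step of Section~\ref{S:geom} follows
\cite{Siu,AB}.

\subsection{Statement of the main results}

\begin{theorem}[Tangent Theorem]\label{T:main}
Let $(V,\omega)$ be K\"ahler, let $B\Subset V$ be a piecewise $\Cc^2$-smooth
open set, and let $\tau$ be admissible along $B$. Let $T$ be a positive
plurisubharmonic $(p,p)$-current near $\overline B$ in $X$, whose coefficients
are bounded functions near $\partial B$. Let $\lowm\le j\le\upm$.
\begin{enumerate}
\item The limit $\nu_j(T,B):=\lim_{r\to0+}\nu_j(T,B,r,\tau)$ exists and is
finite.
\item It does not depend on $\tau$.
\item The limit \eqref{e:kappa} exists for small $r$, and
$\lim_{r\to0+}\kappa_j(T,B,r,\tau)=\nu_j(T,B)$.
\item The number $\nu_\upm(T,B)$ is nonnegative and independent of $h$. It has
the geometric meaning given in Theorem~\ref{T:geom}.
\item For holomorphic admissible maps and $j=\upm$, assertions (1)--(4) hold
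with no hypothesis on $T$ near $\partial B$.
\item Tangent currents along $B$ exist. Every tangent current $T_\infty$ is
positive, plurisubharmonic and $V$-conic, and $T_\infty\wedge\omega^\lowm$ is
pluriharmonic.
\item If $T$ is pluriharmonic, so is every tangent current.
\end{enumerate}
\end{theorem}

For $1\le a\le n$, let $\G_a\to V$ be the bundle of $a$-dimensional subspaces
of the fibers of $\E$. Let $\X_a:=\{(y,H):y\in H\}$ be the tautological vector
bundle over $\G_a$, and put $\Pi_a(y,H):=y$. The exceptional set
$\Pi_a^{-1}(V)$ is the zero section $\G_a$. We give it the volume form $\eta_a$
which is the product of $\omega^l$ and of the unitarily invariant volume form
of total mass $2^{n-a}$ on the fibers.

\begin{theorem}\label{T:geom}
Keep the hypotheses of Theorem~\ref{T:main}, or those of its assertion (5).
If $p\ge n$, then $\nu_\upm(T,B)=(\tau_*T\wedge\omega^q)(B)$. If $p=0$, then
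$T$ is a plurisubharmonic function and $\nu_\upm(T,B)=2^n\int_BT\omega^l$.

Suppose that $1\le p<n$. Let $T^{(m)}$ be positive plurisubharmonic $\Cc^2$
forms converging weakly to $T$ near $\overline B$. Along a subsequence, the
limits
\[
\widetilde T:=\lim\Pi_p^*\big(\tau_*T^{(m)}\big),\qquad
\widetilde S:=\lim\Pi_{p+1}^*\big(-\log\varphi\cdot\tau_*\ddc T^{(m)}\big)
\]
exist over a tube around $B$ and have order $0$. Their parts carried by $\G_p$
and $\G_{p+1}$ are positive currents of degree $0$ on these submanifolds. If
their masses are measured by $\eta_p$ and $\eta_{p+1}$, then
\[
\nu_\upm(T,B)=\|\widetilde T\|\big(\Pi_p^{-1}(B)\big)
+\|\widetilde S\|\big(\Pi_{p+1}^{-1}(B)\big).
\]
If $\tau$ is holomorphic, $\widetilde T$ is positive plurisubharmonic and
$\widetilde S$ is positive. If the $T^{(m)}$ are pluriharmonic,
$\widetilde S=0$.
\end{theorem}

\begin{remark}
In \cite[Theorem 1.8]{N} the map $\tau$ is strongly admissible and
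$T=T^+-T^-$. Here $T^\pm$ are limits of positive plurisubharmonic forms which,
except in (5), are uniformly bounded in $\Cc^3$ or $\Cc^2$ near $\partial B$.
These hypotheses imply ours. In that setting one applies Theorem~\ref{T:geom}
to $T^\pm$ and subtracts. Two of our conclusions are stronger: (3) includes
$j=l-p$, and (6) says that $T_\infty$ itself is conic, and not only
$T_\infty\wedge\omega^\lowm$.
\end{remark}

\begin{remark}
Formula \eqref{e:kappa} is \cite[Definition 3.2]{N}. A second reading of
$\kappa_j$ is proposed in \cite[Definition 3.1]{N}, where one regularizes $T$
instead of $\alpha$. With that reading, assertion (3) holds in the
pluriharmonic case (Proposition~\ref{P:approx}), but it is false for general
plurisubharmonic approximations (Example~\ref{E:counter}).
\end{remark}

\subsection{Organization of the article}
Section~\ref{S:prep} contains the local estimates and Section~\ref{S:LJ} the
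monotonicity argument. Sections~\ref{S:tangent}, \ref{S:Lelong} and
\ref{S:geom} treat tangent currents, Lelong numbers and Theorem~\ref{T:geom}.
Section~\ref{S:remarks} discusses the second reading of $\kappa_j$ and
non-K\"ahler metrics. No result of \cite{N} is used.

\section{Preparatory results}\label{S:prep}

\subsection{Positive forms and currents}
Positivity of test forms is meant in the strong sense, and a current is
positive if it is nonnegative on positive test forms. We write $\|S\|_K$ for
the mass on $K$ of a current $S$ of order $0$. The coefficients of a positive
current satisfy
\begin{equation}\label{e:trace}
|S_{I,I'}|\le C\sum_L S_{L,L},
\end{equation}
where $C$ depends only on the dimension \cite[III.1.14]{D}. We fix a
regularized maximum $M(a,b)$. It is smooth, convex, nondecreasing in each
variable, and equal to $\max(a,b)$ when $|a-b|\ge1$.

\begin{lemma}\label{L:alg}
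On a complex vector space of dimension at most $k$, let $\gamma>0$ and
$\omega\ge0$ be $(1,1)$-forms, with $\omega$ of rank $l$. Then
$\omega^\lowm\wedge\gamma^{q-\lowm}\ge c\,\gamma^q$, where $c>0$ is locally
uniform in $(\gamma,\omega)$.
\end{lemma}

\begin{proof}
Diagonalize both forms. Any $q$ of the coordinates include at least
$\max(0,q-n)=\lowm$ of the $l$ coordinates which occur in $\omega$. So every
monomial of $\gamma^q$ has a positive coefficient on the left.
\end{proof}

\subsection{Normal bundle and admissible maps}
Holomorphic coordinates $(z,w)\in\C^n\times\C^l$ on $X$ with $V=\{z=0\}$ induce
coordinates on $\E$, in which $A_\lambda(z,w)=(\lambda z,w)$. The local map
from $X$ to $\E$ which is the identity in such coordinates will be called a
\emph{chart}.

\begin{definition}\label{D:adm}
Let $\tau$ be a $\Cc^1$ diffeomorphism from an open set $U\subset X$ onto an
open subset of $\E$, equal to the identity on $V\cap U$. It is
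\emph{admissible} if, in all coordinates as above,
\begin{equation}\label{e:adm}
\sigma_\lambda:=A_\lambda\circ\tau\circ A_\lambda^{-1}
=\mathrm{id}+O(|\lambda|^{-1/2})
\end{equation}
in $\Cc^1$ on compact sets as $\lambda\to\infty$. It is admissible \emph{along
$B$} if moreover $\overline B\subset U$.
\end{definition}

Write $\tau=(z+a,w+b)$. Then
$\sigma_\lambda-\mathrm{id}=(\lambda a(z/\lambda,w),b(z/\lambda,w))$. So
\eqref{e:adm} holds as soon as
\[
|a|+|D_wa|=O(|z|^{3/2}),\qquad |D_za|+|b|+|D_wb|=O(|z|),
\]
where $D$ denotes real derivatives. This covers the smooth admissible maps of
\cite{DS}, which always exist \cite[Lemma 4.2]{DS}, and the admissible maps of
\cite{N}.

It also covers the strongly admissible maps of \cite{N}. These are $\Cc^2$,
with $b(0,w)=0$ and $a=a_2+a_3$. Here $a_2$ is quadratic in $z$ with $\Cc^2$
coefficients, and $a_3=O(|z|^3)$. Only the bound on $D_wa_3$ needs a comment.
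Taylor's formula in $w$ with step $\delta$ gives
$|D_wa_3|\le C(|z|^3/\delta+\delta)$, and we take $\delta=|z|^{3/2}$.

\subsection{Local estimates}
In this subsection $T$ is any positive plurisubharmonic $(p,p)$-current, and
$|\lambda|$ is large.

\begin{lemma}\label{L:log}
Let $T$ be defined near the closed unit ball of $\C^n\times\C^l$. For each
$R>0$, the mass of $(A_\lambda)_*T$ on $\{|z|\le R,\ |w|\le1/4\}$ is at most
$C_R\log^q|\lambda|$ times the mass of $T$ on the ball.
\end{lemma}

\begin{proof}
With $x=(z,w)$, consider the smooth plurisubharmonic functions
\[
\psi:=|w|^2+\frac{\log(1+|\lambda z|^2)}{\log(1+|\lambda|^2)},\qquad
\psi_1:=M(\psi,8|x|^2-4),\qquad \psi_2:=M(2,8|x|^2-4).
\]
On the ball we have $0\le\psi\le2$. Hence $\psi_1\le\psi_2$, with equality near
the sphere, and $\psi_1=\psi$ for $|x|\le1/2$. The difference
$(\ddc\psi_2)^q-(\ddc\psi_1)^q$ is $\ddc$ of the positive test form
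$(\psi_2-\psi_1)\sum_{a+b=q-1}(\ddc\psi_1)^a\wedge(\ddc\psi_2)^b$. Since
$\ddc T\ge0$,
\[
\int_{|x|<1/2}T\wedge(\ddc\psi)^q\le\int_{|x|<1}T\wedge(\ddc\psi_1)^q
\le\int_{|x|<1}T\wedge(\ddc\psi_2)^q .
\]
The function $\psi_2$ does not depend on $\lambda$. It remains to note that
$(A_\lambda)_*\ddc\psi\ge c_R(\log|\lambda|)^{-1}\ddc|x|^2$ for $|z|\le R$.
\end{proof}

\begin{proposition}\label{P:local}
Let $T$ and two admissible maps $\tau,\tau'$ be defined on $U$. Let
$T_\lambda,T'_\lambda$ be the corresponding dilates, and let
$K\subset\pi^{-1}(V\cap U)$ be compact.
\begin{enumerate}
\item[(a)] $\|T_\lambda\|_K=O(\log^q|\lambda|)$. Near $K$ we have
$T_\lambda=P_\lambda+D_\lambda$, where $P_\lambda$ is a positive
$(p,p)$-current and $\|D_\lambda\|_K=O(|\lambda|^{-1/3})$.
\item[(b)] $\langle T_\lambda-T'_\lambda,\Phi\rangle
=O(|\lambda|^{-1/3})\|\Phi\|_{\Cc^1}$ for test forms $\Phi$ supported in $K$.
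\item[(c)] For every smooth positive test form $\Psi$,
$\langle T_\lambda,\ddc\Psi\rangle\ge-C_\Psi|\lambda|^{-1/3}$. If $T$ is
pluriharmonic, then
$|\langle T_\lambda,\ddc\Psi\rangle|\le C_\Psi|\lambda|^{-1/3}$ for every
smooth test form $\Psi$.
\end{enumerate}
The constants depend on $T$ only through a bound for its mass on a fixed
compact subset of $U$.
\end{proposition}

\begin{proof}
By a partition of unity on $V$, we may work in a small chart. There
$T^0_\lambda:=(A_\lambda)_*T$ is positive and plurisubharmonic. By
Lemma~\ref{L:log} its mass on compact sets is $O(\log^q|\lambda|)$. Moreover
$\langle T_\lambda,\Phi\rangle=\langle T^0_\lambda,\sigma_\lambda^*\Phi\rangle$.

Let $\Phi\circ\sigma_\lambda$ be the form obtained by composing only the
coefficients of $\Phi$ with $\sigma_\lambda$. The formula
$\langle P_\lambda,\Phi\rangle:=\langle T^0_\lambda,\Phi\circ\sigma_\lambda\rangle$
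defines a positive $(p,p)$-current. By \eqref{e:adm},
\[
|\sigma_\lambda^*\Phi-\Phi\circ\sigma_\lambda|\le
C|\lambda|^{-1/2}\|\Phi\|_{\Cc^0},\qquad
|\Phi\circ\sigma_\lambda-\Phi|\le C|\lambda|^{-1/2}\|\Phi\|_{\Cc^1},
\]
and these forms are supported in a fixed compact set. As
$|\lambda|^{-1/2}\log^q|\lambda|=O(|\lambda|^{-1/3})$, we obtain (a). We also
obtain (b) with $T^0_\lambda$ in place of $T'_\lambda$, and this implies both
(b) and (c).
\end{proof}

By (b), tangent currents do not depend on the admissible map, and they may be
computed with local admissible maps, as in \cite{N}.

\section{A smooth Lelong--Jensen formula and mass estimates}\label{S:LJ}

\subsection{Standing Hypothesis}
We treat the main case of Theorem~\ref{T:main} and its assertion (5) together.
From now on, one of the following holds.

\smallskip\noindent
\textbf{Case I.} \emph{$T$ is bounded near $\partial B$. We put
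$J:=\{\lowm,\dots,\upm\}$ and $S_\lambda:=T_\lambda$.}

\noindent
\textbf{Case II.} \emph{$\tau$ is holomorphic. We put $J:=\{\upm\}$ and
$S_\lambda:=T_\lambda\wedge\omega^\upm$.}

\smallskip
In Case I, fix a neighborhood $W\Subset V$ of $\partial B$ such that $\tau_*T$
is defined and bounded near $\overline W$. As $(A_\lambda)_*dz=dz/\lambda$, on
each $\Tube(W,R)$ we have
\begin{equation}\label{e:hor}
T_\lambda=H_\lambda+O(|\lambda|^{-1}),
\end{equation}
where $H_\lambda$ is a uniformly bounded $2p$-form involving only $dw,d\bar w$.

A \emph{cut-off} is a smooth function $\theta:B\to[0,1]$ with compact support.
In Case I we also require that $\theta=1$ near the compact set $B\setminus W$.
In both cases there are cut-offs increasing to $1$ on $B$.

\subsection{The basic identity}
We work over a neighborhood of $\overline B$. The form $\alpha$ comes from a
form on $\mathbb P(\E)$ which is strictly positive on the fibers. Fix $c>0$
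such that $\hat\alpha:=\alpha+c\omega$ comes from a strictly positive form on
$\mathbb P(\E)$.

Choose a smooth convex function $\chi$ on $\R$ with $\chi'(t)=e^t$ near
$-\infty$ and $\chi(t)=t$ for $t\ge0$. Then $u:=\chi(\log\varphi)$ is smooth on
$\E$, and
\[
\Omega:=\ddc u+c\omega
=\chi'\hat\alpha+c(1-\chi')\omega+\chi''dt\wedge d^ct\ge0 .
\]
We have $\Omega=\hat\alpha$ for $\|y\|\ge1$. Near $V$ we have
$\Omega=\beta+c\omega$. So $\Omega>0$ on the closure of $\Tube(B,\delta)$, for
some $0<\delta<1$.

Write $A:=A_2$. The function $v:=u-A^*u+\log4$ is nonnegative, because
$\chi'\le1$. It vanishes for $\|y\|\ge1$ and equals $\log4$ on $V$. Also
$\ddc v=\Omega-A^*\Omega$.

Let $\rho$ be a smooth nonincreasing function of $\|y\|$, equal to $1$ for
$\|y\|\le1$ and to $0$ for $\|y\|\ge2$. The function $\rho_0:=\rho-A^*\rho\ge0$
is supported in $\{1/2\le\|y\|\le2\}$, and
\begin{equation}\label{e:shells}
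\sum_{N\ge N_0}A_{2^N}^*\rho_0=A_{2^{N_0}}^*\rho\qquad\text{on }\E\setminus V.
\end{equation}
For $j\in J$, consider the smooth positive forms
\[
\Theta_j:=\omega^j\wedge\Omega^{q-j},\qquad
\Gamma_j:=\omega^j\wedge\!\!\sum_{a+b=q-j-1}\!\!\Omega^a\wedge A^*\Omega^b,
\qquad \Lambda_j:=\rho_0\,\omega^j\wedge\hat\alpha^{q-j},
\]
with $\Gamma_q=0$. Since $\omega$ is closed,
$\Theta_j-A^*\Theta_j=\ddc(v\Gamma_j)$, and this form is supported where
$\rho=1$. On the support of $\rho_0$ we have $A^*\Omega=\hat\alpha$. Therefore
\begin{equation}\label{e:LJ}
\rho\,\Theta_j-A^*(\rho\,\Theta_j)=\ddc(v\Gamma_j)+\Lambda_j .
\end{equation}

\subsection{Quasi-monotonicity and finiteness of the mass}

\begin{proposition}\label{P:mono}
Let $j\in J$ and let $\theta$ be a cut-off. As $N\to\infty$, the sequence
$F_N:=\langle T_{2^N},\theta\rho\,\Theta_j\rangle$ has a finite limit, and
$a_N:=\langle T_{2^N},\ddc(\theta v\Gamma_j)\rangle$ tends to $0$. Moreover, for
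$N_0$ large,
\begin{equation}\label{e:sum}
\sum_{N\ge N_0}\|T_{2^N}\wedge\Lambda_j\|_{\pi^{-1}(B)}<\infty .
\end{equation}
\end{proposition}

\begin{proof}
Put $\Xi:=\ddc(\theta v\Gamma_j)-\theta\,\ddc(v\Gamma_j)$. Each term of $\Xi$
contains $\omega^j$ and a differential of $\theta$. So it has degree at least
$2j+1$ in $dw,d\bar w$. In Case II this forces $\Xi=0$, because either $j=l$ or
$\Gamma_j=0$. In Case I, $\Xi$ is supported over $W$, and
$H_\lambda\wedge\Xi=0$ because $2p+2j+1>2l$. Hence
$\langle T_\lambda,\Xi\rangle=O(|\lambda|^{-1})$ by \eqref{e:hor}.

Put $b_N:=\langle T_{2^N},\theta\Lambda_j\rangle$. Since
$T_{2^{N+1}}=A_*T_{2^N}$, identity \eqref{e:LJ} gives
\[
F_N-F_{N+1}=a_N+b_N+O(2^{-N}).
\]
By Proposition~\ref{P:local}, each of $F_N,a_N,b_N$ is at least $-C2^{-N/3}$.
Summing over $N$, we see that $\sum a_N$ and $\sum b_N$ converge absolutely,
and that $F_N$ converges.

The negative part of the measure $T_{2^N}\wedge\theta\Lambda_j$ has mass
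$O(2^{-N/3})$. So \eqref{e:sum} holds with $\theta\Lambda_j$ in place of
$\Lambda_j$. It remains to remove $\theta$.

In Case I, the top-degree form $H_\lambda\wedge\Lambda_j$ vanishes, because its
contraction with the radial vector field vanishes. By \eqref{e:hor}, the part
of \eqref{e:sum} over $W$ is thus at most $C\sum2^{-N}$.

In Case II, $T_{2^N}$ is positive and plurisubharmonic, and there are no error
terms. Hence
\begin{equation}\label{e:II}
F_N+\sum_{N_0\le N'<N}b_{N'}\le F_{N_0}=\int_B\theta\,d\mu ,
\end{equation}
where $N_0$ and the finite measure $\mu$ on $B$ do not depend on $\theta$. Now
let $\theta$ increase to $1$.
\end{proof}

\begin{corollary}\label{C:mass}
For every $R>0$, we have
$\limsup_{\lambda\to\infty}\|S_\lambda\|_{\Tube(B,R)}<\infty$. Moreover
$\limsup_{\lambda\to\infty}\|S_\lambda\|_{\Tube(B\setminus K,R)}$ tends to $0$
as the compact set $K$ exhausts $B$.
\end{corollary}

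\begin{proof}
Write $\lambda=2^N\lambda'$ with $R/\delta\le|\lambda'|<2R/\delta$. Then
$S_\lambda=(A_{\lambda'})_*S_{2^N}$. So we may assume that $\lambda=2^N$ and
$R=\delta$.

In Case II, \eqref{e:II} gives $\|S_{2^N}\|_{\Tube(B',\delta)}\le C\mu(B')$ for
every open set $B'\subset B$. This implies both claims.

In Case I, Lemma~\ref{L:alg} gives $\Theta_\lowm\ge c'\Omega^q$ on
$\Tube(B,\delta)$, with $c'>0$. By Proposition~\ref{P:local}(a), the mass of
$T_{2^N}$ on $\Tube(B\setminus W,\delta)$ is at most $C(|F_N|+1)$, where $F_N$
is taken with $j=\lowm$. This is bounded. Over $W$, the coefficients of
$T_{2^N}$ are uniformly bounded by \eqref{e:hor}. Both claims follow.
\end{proof}

\section{Existence and $V$-conicity of tangent currents}\label{S:tangent}

By Corollary~\ref{C:mass}, every sequence $\lambda\to\infty$ has a subsequence
along which $S_\lambda$ converges on $\pi^{-1}(B)$. Let $S$ be such a cluster
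value. For $j\in J$, let $S^j$ be the corresponding limit of
$T_\lambda\wedge\omega^j$. So $S^j=S\wedge\omega^j$ in Case I and $S^j=S$ in
Case II. Let $\xi:=\sum z_a\,\partial/\partial z_a$ be the Euler vector field
of $\E$, and let $\iota$ denote contraction.

\begin{proposition}\label{P:conic}
The current $S$ is positive, plurisubharmonic and $V$-conic, and
$\iota_\xi S=\iota_{\bar\xi}S=0$. For every $j\in J$, the current $S^j$ is
pluriharmonic.
\end{proposition}

\begin{proof}
By Proposition~\ref{P:local}(b), $S$ may be computed in charts. So it is
positive and plurisubharmonic. Let $(s,s)$ be its bidimension. Every cluster
value is a dilate of a cluster value of $(S_{2^N})$. We may therefore assume
that $S$ is a cluster value of this sequence.

\smallskip\noindent
\textbf{Step 1:} \emph{$\iota_\xi S=\iota_{\bar\xi}S=0$.}
On $V$ this is clear, because $\xi=0$ there and $S$ has order $0$.

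By \eqref{e:sum}, $\rho_0S^j\wedge\hat\alpha^{q-j}=0$. The same holds for
$(A_{2^N})_*S$, $N\in\mathbb Z$, which is again a cluster value of the dyadic
sequence. So $S^j\wedge\hat\alpha^{q-j}=0$ outside $V$. It follows that
$S\wedge\hat\alpha^s=0$ outside $V$. In Case II this is the same statement. In
Case I, take $j=\lowm$ and apply Lemma~\ref{L:alg} on $\mathbb P(\E)$.

Near a point outside $V$, choose coordinates $x$ with
$\xi=\partial/\partial x_k$. Then $\hat\alpha$ is comparable to
$\sum_{a<k}i\,dx_a\wedge d\bar x_a$. Hence $S_{L,L}=0$ whenever $k\in L$. Apply
\eqref{e:trace} in the coordinates $(x_1,\dots,x_{k-1},\epsilon x_k)$, with
$0<\epsilon<1$. For $k\in I\cup I'$ this gives
$|S_{I,I'}|\le C\epsilon\sum_LS_{L,L}$. Letting $\epsilon\to0$, we see that $S$
contains neither $dx_k$ nor $d\bar x_k$.

\smallskip\noindent
\textbf{Step 2:} \emph{$S$ is $V$-conic.}
Let $\widehat S$ be the pull-back of $S$ by the holomorphic submersion
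$(\zeta,y)\mapsto e^\zeta y$, defined on $\C\times\pi^{-1}(B)$. It is
plurisubharmonic. By Step 1 it contains neither $d\zeta$ nor $d\bar\zeta$.

Let $\Phi$ be a positive test $(s,s)$-form on $\pi^{-1}(B)$, and put
$f(\zeta):=\langle A_{e^\zeta}^*S,\Phi\rangle$. For every test function $g\ge0$
on $\C$,
\[
0\le\langle\widehat S,\ddc(g\Phi)\rangle
=\langle\widehat S,\ddc g\wedge\Phi\rangle=\int_\C f\,\ddc g .
\]
So $f$ is subharmonic on $\C$. All dilates of $S$ are cluster values of
$(S_\lambda)$, so $f$ is bounded by Corollary~\ref{C:mass}. Hence $f$ is
constant. As positive test forms span all test $(s,s)$-forms, $S$ is $V$-conic.

\smallskip\noindent
\textbf{Step 3:} \emph{$\ddc S^j=0$.}
We may assume that $j<q$. The current $\ddc S^j$ is positive. Since $a_N\to0$,
it vanishes on the positive form $\theta v\sum\Omega^a\wedge A^*\Omega^b$, for
every cut-off $\theta$. This form is strictly positive near the points of $B$
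where $\theta>0$. So $\ddc S^j=0$ near $B$, and then everywhere by Step 2.
\end{proof}

\begin{proof}[Proof of assertions (6) and (7) of Theorem~\ref{T:main}]
Assertion (6) is Case I of Corollary~\ref{C:mass} and
Proposition~\ref{P:conic}. Assertion (7) follows from
Proposition~\ref{P:local}(c).
\end{proof}

\begin{lemma}\label{L:radial}
For each $j\in J$ there is a finite real measure $\mu_j$ on $B$, depending on
$S$ and $h$, with the following property. If $g(t)$ is a smooth function of
$\varphi=e^t\in[0,\infty)$, if $f$ is a bounded Borel function on $B$, and if
$R>0$, then
\begin{equation}\label{e:radial}
\int_{\Tube(B,R)}f\,S^j\wedge\big(\ddc g(t)\big)^{q-j}
=g'(\log R^2)^{q-j}\int_Bf\,d\mu_j .
\end{equation}
\end{lemma}

\begin{proof}
Put $s:=q-j$. If $s=0$, then $S^j$ is a dilation invariant measure of finite
mass on tubes. It is therefore carried by $B$, and we take $\mu_j:=S^j$.

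Let $s\ge1$. At points of $V$, the form $\ddc g(t)$ is a constant multiple of
$\beta$. The measure $S^j\wedge\beta^s$ has no mass on $V$, because $A^*$
multiplies it by $4^s$ while $A$ fixes $V$ pointwise. So $V$ does not
contribute to the integral.

Outside $V$ we have $\ddc g(t)=g'\alpha+g''dt\wedge d^ct$. Also
$S^j\wedge\alpha^s=0$, since this top-degree current is annihilated by
$\iota_\xi$. Hence
\[
S^j\wedge(\ddc g(t))^s=\big((g')^s\big)'(t)\;
S^j\wedge\alpha^{s-1}\wedge dt\wedge d^ct .
\]
The measure $S^j\wedge\alpha^{s-1}\wedge dt\wedge d^ct$ is dilation invariant.
Its image in $B\times\R$ under $(\pi,t)$ is thus invariant under translations
of $\R$, so it equals $\mu_j\otimes dt$ for a finite measure $\mu_j$. Integrate
in $t$, using $g'(-\infty)=0$.
\end{proof}

\section{The generalized Lelong numbers}\label{S:Lelong}

The proofs in this section and the next cover both cases of the Standing
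Hypothesis. They therefore also prove assertion (5).

\subsection{Existence and independence of admissible maps}

\begin{proof}[Proof of assertions (1) and (2) of Theorem~\ref{T:main}]
By Proposition~\ref{P:conic}, every cluster value $S$ is a cluster value of
$(S_{2^N})$. Expand $\Theta_j$ and apply \eqref{e:radial} with $g=\chi$ and
$R=1$. The region $\|y\|\ge1$ contributes nothing, since
$S^j\wedge\hat\alpha^{q-j}=0$ there. For $j\in J$ and every cut-off $\theta$,
we get
\[
\lim_{N\to\infty}\langle T_{2^N},\theta\rho\,\Theta_j\rangle
=\sum_{a=0}^{\upm-j}\binom{q-j}{a}c^a\int_B\theta\,d\mu_{j+a}.
\]
The left side does not depend on $S$, and the system is triangular. So
$\int\theta\,d\mu_j$ does not depend on $S$. Letting $\theta$ increase to $1$,
we find that $\nu_j:=\mu_j(B)$ does not depend on $S$ either.

Suppose that $S_\lambda\to S$ along a sequence. Then integrals of continuous
forms over $\Tube(B,R)$ converge too, for the following three reasons. The
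currents $S_\lambda$ are positive up to a mass tending to $0$. The conic
current $S$ has no mass on $\{\|y\|=R\}$. By Corollary~\ref{C:mass}, no mass
escapes towards $\partial B$. So \eqref{e:radial} yields
\begin{equation}\label{e:limit}
\lim_{\lambda\to\infty}\int_{\Tube(B,R)}T_\lambda\wedge\omega^j\wedge
\big(\ddc g(t)\big)^{q-j}=g'(\log R^2)^{q-j}\,\nu_j .
\end{equation}
For $g(t)=e^t$, $R=1$ and $\lambda=1/r$, the integral is $\nu_j(T,B,r,\tau)$.
This proves (1), with $\nu_j(T,B)=\nu_j$. By Proposition~\ref{P:local}(b), the
cluster values $S$ do not depend on $\tau$. This proves (2).
\end{proof}

\subsection{Logarithmic means}

\begin{proof}[Proof of assertion (3) of Theorem~\ref{T:main}]
Fix a small $r>0$ and put $s:=q-j$. By \eqref{e:shells} and \eqref{e:sum}, the
measures $\tau_*T\wedge\omega^{j'}\wedge\hat\alpha^{q-j'}$, $j'\in J$, have
finite mass on $\Tube(B,r)\setminus V$. Since $\alpha=\hat\alpha-c\omega$, so
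does $\tau_*T\wedge\omega^j\wedge\alpha^s$. It is therefore enough to prove
that
\begin{equation}\label{e:kappa-nu}
\kappa_j(T,B,r,\tau)=\nu_j+\int_{\Tube(B,r)\setminus V}
\tau_*T\wedge\omega^j\wedge\alpha^s .
\end{equation}

Fix $R\ge1$, and split the integral in \eqref{e:kappa} at $\|y\|=R\epsilon$.
Apply \eqref{e:limit} with $\lambda=1/\epsilon$ and $g(t)=\log(1+e^t)$. It
shows that the inner part tends to $(R^2/(1+R^2))^s\nu_j$.

Cover the outer part by the shells $\varrho\le\|y\|<2\varrho$, where
$\varrho=2^aR\epsilon<r$ and $a=0,1,\dots$. After dilation by $1/\varrho$, the
form $\ddc\log(\varphi+\epsilon^2)-\alpha$ becomes
$\ddc\log(1+\epsilon^2\varrho^{-2}\varphi^{-1})$. This is
$O(\epsilon^2/\varrho^2)$ on $\{1\le\|y\|<2\}$. The mass of $S_{1/\varrho}$ on
$\Tube(B,2)$ is bounded. Hence replacing $\ddc\log(\varphi+\epsilon^2)$ by
$\alpha$ changes the outer part by $O(\sum_a4^{-a}R^{-2})=O(R^{-2})$. Let
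$\epsilon\to0$ and then $R\to\infty$ to get \eqref{e:kappa-nu}.
\end{proof}

\subsection{The top Lelong number does not depend on the metric}

\begin{proof}[Proof of assertion (4) of Theorem~\ref{T:main}, except for
Theorem~\ref{T:geom}]
If $\upm=q$, then $\mu_\upm=S^q$ is positive and does not involve $h$.

Otherwise $\upm=l$ and $s:=q-l\ge1$. The product of $S^l$ with any $dw_a$ or
$d\bar w_a$ vanishes. This has two consequences. First, $\theta S^l$ is
pluriharmonic for every cut-off $\theta$. Second, $S^l\wedge(\ddc\psi)^s\ge0$
whenever $\psi$ is smooth and plurisubharmonic on each fiber. Taking
$\psi=\varphi$ gives $\mu_l\ge0$.

Let $\varphi'$ and $\mu'_l$ be associated with another metric $h'$ and the same
$S$. Given $\epsilon,R>0$, put
\[
\psi_1:=(1+\epsilon)\log(1+\varphi)-C,\qquad
\psi_2:=\log(1+\varphi'),\qquad \psi:=M(\psi_1,\psi_2).
\]
Choose $C$ so large that $\psi=\psi_2$ on $\{\varphi'<R^2\}$, over $B$. Outside
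a larger tube we have $\psi=\psi_1$. As $\theta S^l$ is pluriharmonic,
\eqref{e:radial} gives
\[
\Big(\frac{R^2}{1+R^2}\Big)^s\int\theta\,d\mu_l'
\le\int\theta S^l\wedge(\ddc\psi)^s=\int\theta S^l\wedge(\ddc\psi_1)^s
=(1+\epsilon)^s\int\theta\,d\mu_l .
\]
Hence $\mu'_l(B)\le\mu_l(B)$. Equality follows by symmetry.
\end{proof}

\section{Geometric characterization of the top Lelong number}\label{S:geom}

We use two classical formulas on a Hermitian space $\C^n$; see \cite{Skoda} and
\cite[Chapter III]{D}. Crofton's formula says that the average of the currents
$[H]$, over the $a$-dimensional subspaces $H$, is $(\alpha/2)^{n-a}$. Regard
$\eta_a$ as a form on $\X_a$ by pull-back. Crofton's formula on each fiber
reads
\begin{equation}\label{e:Crofton}
(\Pi_a)_*\eta_a=\omega^l\wedge\alpha^{n-a}\qquad\text{on }\E\setminus V.
\end{equation}
The Lelong--Jensen formula says that, for a $\Cc^2$ form $Q$ of bidimension
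$(s,s)$ on $\C^n$ with $1\le s<n$,
\begin{equation}\label{e:Jensen}
r^{-2s}\int_{\|y\|<r}Q\wedge\beta^s=\int_{\|y\|<r}Q\wedge\alpha^s
+\int_{\|y\|<r}G_r\,\ddc Q\wedge\alpha^{s-1},
\end{equation}
where $G_r:=\log(r^2/\varphi)-s^{-1}\big(1-(\varphi/r^2)^s\big)\ge0$. Indeed,
$\ddc(G_r\alpha^{s-1})=r^{-2s}\beta^s-\alpha^s$, and both $G_r$ and $dG_r$
vanish on the sphere.

\begin{proof}[Proof of Theorem~\ref{T:geom}]
The case $p\ge n$ is immediate from \eqref{e:nu}. Let $p<n$ and $s:=n-p$.
Choose a locally finite partition of unity on $B$ by smooth functions $f\ge0$,
each with compact support in a chart. Suppose that $S_{1/r}\to S$ along a
sequence $r\to0$. By Proposition~\ref{P:local}(b) and \eqref{e:radial}, along
this sequence
\begin{equation}\label{e:chart}
\int_Bf\,d\mu_l=\lim r^{-2s}\int_{\|y\|<r}f\,T\wedge\omega^l\wedge\beta^s,
\end{equation}
where the right side is computed in the chart. If $p=0$, the means of $T$ on
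the balls of a fiber decrease to its value at the center. So the limit is
$2^n\int fT\omega^l$, as required.

Now let $p\ge1$. Let $(Q,a,L)$ stand for either $(T^{(m)},p,1)$ or
$(\ddc T^{(m)},p+1,-\log\varphi)$. In both cases $Q$ is positive and
plurisubharmonic, and its mass is locally bounded uniformly in $m$. The form
$\widetilde Q:=\Pi_a^*(L\,\tau_*Q)$ has locally integrable coefficients, so it
has no mass on $\G_a$. All estimates below are uniform in $m$ and locally
uniform over $B$.

\smallskip\noindent
\textbf{Step 1:} \emph{The formula in a chart.}
Suppose that $\tau$ is a chart. Denote the two forms $\widetilde Q$ by
$\widetilde T^{(m)}$ and $\widetilde S^{(m)}$. Apply \eqref{e:Jensen} on each
fiber, integrate against $f\omega^l$, and use \eqref{e:Crofton}. For small
$r<1$ we get
\begin{equation}\label{e:split}
r^{-2s}\!\!\int_{\|y\|<r}\!\!f\,T^{(m)}\wedge\omega^l\wedge\beta^s
=\int_{\|y\|<r}\!\!f\,\widetilde T^{(m)}\wedge\eta_p
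+\int_{\|y\|<r}\!\!fg_r\,\widetilde S^{(m)}\wedge\eta_{p+1}.
\end{equation}
Here $g_r:=G_r/(-\log\varphi)$ takes values in $[0,1]$ and extends continuously
by $1$ on $V$. The left side is bounded in $m$. Hence the positive measures
$\widetilde Q\wedge\eta_a$ have bounded mass near $\G_a$.

\smallskip\noindent
\textbf{Step 2:} \emph{Estimates for any admissible map.}
Trivialize the vector bundle $\X_a\to\G_a$ locally. A test form $\Phi$ of
degree $2\dim\G_a$ is then the sum of a function times $\eta_a$ and of a form
$\Phi'$, each term of which contains a fiber differential. We claim that the
following three quantities are $O(2^{-N_0/4})$:
\begin{enumerate}
\item[(i)] the mass of $\widetilde Q\wedge\Phi'$ on $\{\|y\|<2^{-N_0}\}$,
uniformly for $\|\Phi'\|_{\Cc^0}\le1$;
\item[(ii)] the mass of the negative part of $\widetilde Q\wedge\eta_a$ on the
same set;
\item[(iii)] the change in
$\langle\widetilde Q,(A_{2^{N_0}}^*\rho)\Phi\rangle$, for a fixed smooth
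$\Phi$, when $\tau$ is replaced by another admissible map.
\end{enumerate}

To see this, decompose by \eqref{e:shells} and dilate the $N$-th term by $2^N$.
The map $\Pi_a$ commutes with dilations, so this term becomes
\[
\Pi_a^*Q_{2^N}\wedge\rho_0\,A_{2^{-N}}^*(L\Phi).
\]
Near the support of $\rho_0$ we have the following facts. The map $\Pi_a$ is a
proper submersion. In $\Cc^1$ norm, $A_{2^{-N}}^*L=O(N)$ and
$A_{2^{-N}}^*\Phi=O(1)$. Finally,
$A_{2^{-N}}^*\Phi'=O(2^{-N})\|\Phi'\|_{\Cc^0}$, while $\eta_a$ is positive and
dilation invariant. Apply Proposition~\ref{P:local} to $Q$. By (a), the $N$-th
term contributes $O(N^{q+1}2^{-N})$ to (i) and $O(N2^{-N/3})$ to (ii). By (b),
it contributes $O(N2^{-N/3})$ to (iii). Summing over $N\ge N_0$ proves the
claim.

\smallskip\noindent
\textbf{Step 3:} \emph{End of the proof.}
By Step 1, (iii) and (ii), the mass of $\widetilde Q\wedge\eta_a$ is bounded
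near $\G_a$. By (i), so is the mass of $\widetilde Q$. Away from $\G_a$ this is
clear. We extract a subsequence along which $\widetilde Q$ converges, for
$\tau$ and for each of our countably many charts. This gives $\widetilde T$ and
$\widetilde S$.

Estimates (i)--(iii) pass to the limit in $m$. Now let $N_0\to\infty$. By (i),
the part of the limit carried by $\G_a$ depends only on the restriction of the
test form to $\G_a$. So it is a current of degree $0$ on $\G_a$. It is positive
by (ii). By (iii) it does not depend on the admissible map, so it may be
computed in the charts.

For $r$ outside a countable set, we can let $m\to\infty$ in \eqref{e:split}.
Then let $r\to0$ along a sequence for which \eqref{e:chart} holds. We obtain
\[
\int_Bf\,d\mu_l=\int_{\G_p}f\,\widetilde T\wedge\eta_p
+\int_{\G_{p+1}}f\,\widetilde S\wedge\eta_{p+1}.
\]
Summing over the partition of unity gives the formula for $\nu_\upm(T,B)$. The
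properties in the last two sentences of the theorem hold for each $m$, and they
pass to weak limits.
\end{proof}

This completes the proof of Theorem~\ref{T:main}.

\section{Concluding remarks}\label{S:remarks}

\subsection{Logarithmic means by approximation}

\begin{proposition}\label{P:approx}
Let $T^{(m)}$ be continuous positive pluriharmonic forms which converge weakly
to $T$ near $\overline B$ and are uniformly bounded near $\partial B$. Let
$\lowm\le j\le\upm$ with $j>l-p$. For all small $r$ outside a countable set,
\[
\lim_{m\to\infty}\int_{\Tube(B,r)}\tau_*T^{(m)}\wedge\omega^j\wedge
\alpha^{q-j}=\kappa_j(T,B,r,\tau).
\]
\end{proposition}

\begin{proof}
Since $T^{(m)}$ is bounded and $q-j<n$, we have $\nu_j(T^{(m)},B)=0$. By
\eqref{e:kappa-nu}, the integral above equals $\kappa_j(T^{(m)},B,r,\tau)$. For
$Q=T$ or $Q=T^{(m)}$, put
\[
I_N(Q):=\int_{\Tube(B,r)}\tau_*Q\wedge\omega^j\wedge A_{2^N}^*(\ddc u)^{q-j}.
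\]
Split this integral at $\|y\|=2^{-N}$. By \eqref{e:limit} and
\eqref{e:kappa-nu}, $I_N(Q)\to\kappa_j(Q,B,r,\tau)$. For fixed $N$, we have
$I_N(T^{(m)})\to I_N(T)$ provided that $\tau_*T$ has no mass on the boundary of
$\Tube(B,r)$. This excludes only countably many small $r$. So it suffices to
show that $I_N(Q)$ converges uniformly in $Q$.

Put $\Psi:=v\,\omega^j\wedge\sum_{a+b=q-j-1}(\ddc u)^a\wedge(A^*\ddc u)^b$ and
fix a cut-off $\theta$. For large $N$,
\[
I_N(Q)-I_{N+1}(Q)=\langle Q_{2^N},\ddc(\theta\Psi)\rangle
+\int_{\pi^{-1}(B)}Q_{2^N}\wedge\ddc\big((1-\theta)\Psi\big).
\]
The first term is $O(2^{-N/3})$ by Proposition~\ref{P:local}(c). The second is
$O(2^{-N})$ by \eqref{e:hor}, because $H_\lambda\wedge\omega^j=0$ for $j>l-p$.
Both bounds are uniform in $Q$.
\end{proof}

\begin{example}\label{E:counter}
The proposition fails for plurisubharmonic approximations. The following is a
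variant of the example in \cite[Section 21]{N}. Let $V=B$ be compact and
$X=\C^n\times V$, with $\tau=\mathrm{id}$ and the Euclidean metric $h$. Take
$T:=\alpha^p$ with $1\le p<n$. Then $\nu_l(T,V)=2^n\int_V\omega^l>0$.

Let $g$ be smooth and convex on $\R$, with $g=0$ near $-\infty$ and $g(0)=1$.
The forms $T^{(m)}:=g(t/m)\,\alpha^p$ are smooth, positive and
plurisubharmonic, and they converge to $T$. But
$T^{(m)}\wedge\omega^l\wedge\alpha^{n-p}=0$, since $\alpha^n=0$ outside $V$. In
Theorem~\ref{T:geom}, the whole Lelong number is here carried by
$\widetilde S$.
\end{example}

\subsection{Non-K\"ahler metrics}
Suppose that $T$ is closed and that $\omega$ is only a Hermitian form with
$\ddc\omega^j=0$ for $1\le j<\upm$. This is the setting of Tangent Theorem~II
\cite[Theorem 1.11]{N}. Theorems~\ref{T:main} and~\ref{T:geom} remain true, and
the tangent currents are closed.

Indeed, \eqref{e:LJ} holds with $\ddc v\wedge\Gamma_j$ in place of
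$\ddc(v\Gamma_j)$. In Proposition~\ref{P:mono} we take
$a_N:=\langle T_{2^N},\ddc(\theta v)\wedge\Gamma_j\rangle$. The form $\Gamma_j$
is a sum of closed forms multiplied by powers $\omega^{j'}$ with $j'<q$, so
$\ddc\Gamma_j=0$. Hence
$\ddc(\theta v)\wedge\Gamma_j=\partial\Phi_1+\bar\partial\Phi_2$ for some test
forms $\Phi_1,\Phi_2$. The dilates of $T$ in charts are closed, so
Proposition~\ref{P:local}(b) gives $a_N=O(2^{-N/3})$. For the same reason the
cluster values $S$ are closed. This gives $\ddc S^j=0$ directly, in place of
Step 3 of Proposition~\ref{P:conic}. The rest of the proof is unchanged.

\end{document}
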